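# WEIGHT VECTORS OF THE INTEGRABLE $U_q(A^{(1)}_{r-1})$-MODULES AND THE LITTLEWOOD-RICHARDSON RULE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Littlewood-Richardson formula of Ariki, Nakajima and Yamada is extended from the basic module to every integrable highest weight module of type $A^{(1)}_{r-1}$, and to its $q$-deformation. Each weight space receives a base over $\mathbb Z[q,q^{-1}]$, and all linear relations among the natural weight vectors are determined.

## §0 INTRODUCTION

Our purpose is to find the linear relations among the natural weight vectors of an arbitrary integrable highest weight module of type $A^{(1)}_{r-1}$, classical or quantum.

In 1995, Ariki, Nakajima and Yamada [2] announced that the 2-reduced Schur functions whose 2-quotient has an empty first component form a base of the basic $A^{(1)}_1$-module. They expanded the remaining ones with signed Littlewood-Richardson coefficients. A proof, valid for the basic $A^{(1)}_{r-1}$-module, appeared in [3], and Leclerc and Leidwanger [12] explained the formula by comparing the principal and homogeneous realizations. These results concern level one and $q=1$. In general the reduced Schur functions are replaced by the images $S_Y$ of the natural base of a Fock space [7]. Bases consisting of vectors $S_Y$ and indexed by crystals are known (see [5,10]), and level-rank duality [6,16] describes the space of relations abstractly. We know of no extension of the explicit formula to higher level or to generic $q$.

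We give both extensions. For all ranks and levels we find an integral base which reduces to that of [2,3] at level one (Theorem 2). At $q=1$ the formula of [3] holds with the same coefficients at every level (Theorem 3). This is a specialization of our main formula, valid for generic $q$ (Theorem 4). At level one the main formula is already the expansion in the base. At higher level it is completed by an explicit terminating series of Garnir relations (Proposition 5). That last step contains the classical straightening of Young tableaux, and we do not obtain a cancellation-free form of it.

Several tools come from earlier work. Up to conventions, the strip operators of §3 are the ribbon operators of [11] at level one, and the Hall algebra operators of [15,18] in general. Their factorization is the one used in skew Howe duality [4]. The matrix in Lemma 8 is the oscillator representation of quantum $SL_2$ [17]. For quantum Garnir relations in finite type see [13].

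## §1 REVIEW OF THE INTEGRABLE MODULES

Fix $r\ge2$ and $\ell\ge1$. Sets are identified with their indicator functions, so they can be added and subtracted. The *Maya diagram* of a Young diagram $(y_1,y_2,\dots)$ with *charge* $c$ is $M=\{c+y_a-a;\ a\ge1\}$. Replacing $k\in M$ by $k+1\notin M$ adds a cell, whose *position* is $k$. We write $M[a]$ for the translate of $M$ by $a$.

A *site* is a point $(i,k)$ of $\mathbb Z^2$ modulo $(i+r,k)=(i,k+\ell)$, and $k$ is called its height. A *configuration* $Y$ is a set of sites, called *beads*, whose *rows* and *runners*
$$X_k=\{i;\ (i,k)\in Y\},\qquad M_i=\{k;\ (i,k)\in Y\}$$
are Maya diagrams. Thus $X_{k+\ell}=X_k[-r]$ and $M_{i+r}=M_i[-\ell]$. Read by rows, $Y$ is an $\ell$-tuple of Young diagrams with charges $s=(s_0,\dots,s_{\ell-1})$. Read by runners, it is an $r$-tuple $(Y^{(0)},\dots,Y^{(r-1)})$ with charges $c=(c_0,\dots,c_{r-1})$. Its *size* is $|Y|=\sum_i|Y^{(i)}|$. For $\ell=1$ and $s=0$, a configuration is one Young diagram, $c$ encodes its $r$-core, and the $r$-tuple is its $r$-quotient.

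Let $\mathcal F$ be the $\mathbb Q(q)$-space with the configurations as a base, and $\mathcal F_s$ the part with row charges $s$. Divide the runners $i-1$ and $i$ into the *dominoes* $\{(i-1,k),(i,k)\}$. Mark a domino $+$ if only its left site is a bead, and $-$ if only its right site is. The marks, read upwards, form a finite word.

The operator $f_i$ changes one $+$ to $-$ in all possible ways, with coefficient $q^{a}$, where $a$ is the sum of the later signs. The operator $e_i$ changes one $-$ to $+$, with coefficient $q^{-b}$, where $b$ is the sum of the earlier signs. This makes $\mathcal F_s$ an integrable $U_q(A^{(1)}_{r-1})$-module [7,16].

From now on we fix $s$ with
$$s_0\ge s_1\ge\dots\ge s_{\ell-1}\ge s_0-r.\tag{1}$$
The configuration $O_s$ with $X_k=\{i;\ i<s_k\}$ generates the irreducible module $L(\Lambda)$, where $\Lambda=\sum_k\Lambda_{s_k\bmod r}$. Every dominant integral weight of level $\ell$ arises in this way, up to a multiple of the imaginary root $\delta$. Let $\pi:\mathcal F\to L(\Lambda)$ be the module projection on $\mathcal F_s$, and zero on $\mathcal F_{s'}$ for $s'\neq s$. Put
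$$S_Y=\pi(Y).$$
The same definitions apply at $q=1$. If moreover $\ell=1$ and $s=0$, then $S_Y$ is the $r$-reduced Schur function of [2,3]. By irreducibility,
$$\pi(x)=0\iff O_s\text{ has coefficient }0\text{ in every }e_{i_1}\cdots e_{i_m}x\quad(m\ge0).\tag{2}$$
In particular, a relation among the $S_Y$ over $\mathbb Z[q,q^{-1}]$ remains true at $q=1$.

Let $\mathcal Y(c,n)$ be the set of configurations with row charges $s$, runner charges $c$ and size $n$. These sets span the weight spaces of $\mathcal F_s$, and increasing $n$ by $\ell$ subtracts $\delta$ from the weight. We denote the corresponding weight space of $L(\Lambda)$ by $L(c,n)$. Its dimension is the same for generic $q$ and for $q=1$.

For $\ell\ge2$ we use level-rank duality ([6], [16, Theorem 4.8]). The space $\mathcal F$ carries two further actions, one of type $A^{(1)}_{\ell-1}$ and one of a Heisenberg algebra, and the three actions commute. It is the direct sum, over all $s$ satisfying (1), of the tensor products of the three irreducible highest weight modules generated by $O_s$. The Heisenberg factor is a polynomial ring whose $m$-th generator preserves all charges and raises the size by $m\ell$. The part of $\mathcal F$ with runner charges $c$ has the $A^{(1)}_{\ell-1}$-character of the tensor product $F_{c_0}\otimes\dots\otimes F_{c_{r-1}}$ of level one Fock spaces. Its weights are specified by the row charges and the size.

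## §2 BASES FOR WEIGHT SPACES

A *$j$-cell* is a cell whose position is congruent to $j$ modulo $\ell$. List the addable and removable $j$-cells of $Y^{(0)},Y^{(1)},\dots,Y^{(r-1)}$ in turn, those of each diagram by decreasing position. We call $Y$ *standard* if

* $Y^{(0)}=\emptyset$, and
* when $\ell\ge2$, every initial segment of each of these $\ell$ lists contains at least as many addable cells as removable cells.

The results recalled above give the following count.

**Proposition 1.** *The dimension of $L(c,n)$ is the number of standard configurations in $\mathcal Y(c,n)$.*

**Example.** Let $r=\ell=2$, $s=c=(0,0)$ and $n=2$, so that the weight is $2\Lambda_0-\delta$. The configurations are
$$(\emptyset,(2)),\quad(\emptyset,(1^2)),\quad((2),\emptyset),\quad((1^2),\emptyset).$$
Only the second is standard. The four vectors $S_Y$ are in the ratio $1:q:q:q^2$.

**Theorem 2.** *The vectors $S_Z$, for $Z\in\mathcal Y(c,n)$ standard, form a base of $L(c,n)$. Every $S_Y$ has coordinates in $\mathbb Z[q,q^{-1}]$ in this base. The same holds at $q=1$, with coordinates in $\mathbb Z$.*

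To state the relations we need a sign. Fix $c$ and $n$, and write sites as $(i,k)$ with $0\le i<r$. Choose any $k_0$ such that all sites below height $k_0$ are beads in every configuration with runner charges $c$ and size at most $n$. For such a configuration $Y$, order the beads of height at least $k_0$ lexicographically in two ways: by $(i,k)$, and by $(k\bmod\ell,\,k,\,i)$. Let $\operatorname{sgn}(Y)$ be the sign of the permutation relating the two orders. For $\ell=1$ this is the $r$-sign of [2,3], up to a factor independent of $Y$.

**Theorem 3.** *Let $q=1$. For every level $\ell$ and every $Y\in\mathcal Y(c,n)$,*
$$S_Y=(-1)^{|Y^{(0)}|}\operatorname{sgn}(Y)\sum_{Z}\ \sum_{\nu_1,\dots,\nu_{r-1}}LR^{Y^{(0)\prime}}_{\nu_1\cdots\nu_{r-1}}\prod_{i=1}^{r-1}LR^{Z^{(i)}}_{\nu_iY^{(i)}}\ \operatorname{sgn}(Z)\,S_Z .$$
*Here $Z$ runs over the elements of $\mathcal Y(c,n)$ with $Z^{(0)}=\emptyset$, the prime denotes the transpose, and $LR^\lambda_{\nu_1\cdots\nu_m}$ is the coefficient of the Schur function $s_\lambda$ in $s_{\nu_1}\cdots s_{\nu_m}$.*

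The case $\ell=1$ is [3, Theorem 3.1], and the case $\ell=1$, $r=2$ is [2, Theorem 3]. The formula for generic $q$ has three ingredients.

*Vertical strips.* For a site $x=(i,k)$ put $x^\uparrow=(i,k+1)$. The sites $(i',k)$ with $i'\in\mathbb Z$, $i'>i$, are said to lie to the right of $x$. For a finite set $B$ of sites, let $N(B,C)$ count the pairs $(x,x')\in B\times C$ with $x'$ to the right of $x$. Put
$$\{B,C\}=N(B,C)-N(B^\uparrow,C),\qquad Y*B=Y-B+B^\uparrow ,$$
and extend the bracket bilinearly. A *vertical strip* on $Y$ is a finite set $B\subset Y$ with $B^\uparrow\cap(Y-B)=\emptyset$. Passing to $Y*B$ adds to each $Y^{(i)}$ a vertical strip in the usual sense. The *spin* of $B$ is $\{B,Y-B\}$. Erasing runner $0$ altogether, we define operators on $(r-1)$-tuples $y=(M_1,\dots,M_{r-1})$ by
$$E'_m\,y=\sum_{|B|=m}q^{-\{B,\,y-B\}}\ y*B,$$
where $B$ runs over the vertical strips on $y$.

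*Deformed Littlewood-Richardson coefficients.* Suppose that a horizontal strip, with set of positions $A$, is added to a Maya diagram $M$. Put $U=M\cup A[1]$ and
$$\kappa(M,A)=\sum_{k\in A}\sum_{a\ge1}\bigl(U(k-a\ell)-U(k+1-a\ell)\bigr).$$
For a semistandard tableau $T$, let $\kappa(T)$ be the sum of these numbers over its successive strips. Put $K_{\alpha\beta}(q)=\sum_Tq^{\kappa(T)}$, summed over the tableaux of shape $\alpha$ and weight $\beta$. This matrix, indexed by partitions, is unitriangular for the dominance order. Hence the equations
$$\sum_\alpha K_{\alpha\beta}(q)\,C_\alpha=E'_{\beta_1}E'_{\beta_2}\cdots E'_{\beta_m}\qquad(\beta=(\beta_1,\dots,\beta_m))\tag{3}$$
define operators $C_\alpha$ over $\mathbb Z[q,q^{-1}]$. Let $LR_W^Z(q)$ be the coefficient of $(Z^{(1)},\dots,Z^{(r-1)})$ in $C_{W^{(0)}}(W^{(1)},\dots,W^{(r-1)})$.

For $\ell=1$ we have $\kappa=0$, and these are the ribbon coefficients of [11] up to conventions. If also $r=2$, they are the integers $LR^{Z^{(1)}}_{W^{(0)\prime}W^{(1)}}$.

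*Exchange operators.* For each positive integer $p$ not divisible by $r$, we define an operator $R_p$ which changes only the runners $0$ and $p$ and their periodic copies. It replaces $(M_0,M_p)$ by a combination of the pairs $(M_0',M_p')$ with the same charges such that
$$M_0'+M_p'=M_0+M_p,\qquad h_k:=\sum_{j<k}\bigl(M_0'(j)-M_0(j)\bigr)\ge0\quad(k\in\mathbb Z).$$
The coefficient is the product over $k$ of the following factors, all other factors being $1$:
$$\begin{cases}(-q)^{h_k}&\text{if }k\in M_0\setminus M_p\text{ and }k\in M_0',\\ 1-q^{2h_k}&\text{if }k\in M_0\setminus M_p\text{ and }k\notin M_0',\\ q(-q)^{h_k}&\text{if }k\in M_p\setminus M_0\text{ and }k\notin M_0'.\end{cases}$$
Thus $R_p$ transfers cells from $Y^{(0)}$ to another diagram. It preserves the size and all charges. On configurations with given $c$ and $n$ it is the identity for large $p$, since then $M_p\subset M_0$. So the product
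$$\Xi=\cdots R_{r+2}R_{r+1}\,R_{r-1}\cdots R_1$$
over all such $p$ is finite on each weight space. Write $\Xi Y=\sum_W\Xi_Y^W\,W$, and put $\iota(Y)=\sum_p|M_p\setminus M_0|$, summed over the same $p$.

We can now state the main result.

**Theorem 4.** *For all $r\ge2$, $\ell\ge1$ and $Y\in\mathcal Y(c,n)$,*
$$S_Y=\operatorname{sgn}(Y)\sum_{W,Z}\Xi_Y^W\,(-q)^{-|W^{(0)}|}\,LR_W^Z(q)\,q^{-\iota(Z)}\operatorname{sgn}(Z)\,S_Z ,$$
*where $W$ and $Z$ run over $\mathcal Y(c,n)$, with $Z^{(0)}=\emptyset$.*

**Example.** Let $r=2$, $\ell=1$, $s=0$. The diagrams $(3,1)$, $(4)$, $(2,1^2)$ have 2-quotients $((2),\emptyset)$, $(\emptyset,(2))$, $(\emptyset,(1^2))$ and 2-signs $-,+,-$. The last two have $\iota=2$ and $\iota=1$. One finds
$$\Xi\,((2),\emptyset)=q\,((2),\emptyset)+q(1-q^2)\,(\emptyset,(2)).$$
This gives the first of the relations
$$S_{(3,1)}=q^{-2}S_{(2,1^2)}+(q-q^{-1})S_{(4)},\qquad S_{(2^2)}=q^{-1}S_{(2,1^2)}-S_{(4)},\qquad S_{(1^4)}=q^2S_{(4)}.$$
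They deform the example in [2]. The coefficient $q-q^{-1}$ shows that no $q$-analogue of [2, Theorem 3] in this base can have all its coefficients in $\pm\mathbb N[q,q^{-1}]$.

For $\ell=1$ every $Z$ in Theorem 4 is standard. For $\ell\ge2$ the following relations complete the expansion. An addable cell of position $k$ on runner $i$ is identified with the bead $(i,k)$.

**Proposition 5.** *Let $\ell\ge2$, and let $Z\in\mathcal Y(c,n)$ be nonstandard with $Z^{(0)}=\emptyset$. Take the least $j\ge0$ whose list violates the condition, and its shortest violating initial segment. Let $A$ and $B_0$ be the sets of addable and removable cells of this segment, and let $W$ be $Z$ with the cells $B_0$ removed. Put $g(B)=2N(B,A)-\{B,W-B\}$. Then*
$$\operatorname{sgn}(Z)S_Z=-\sum_{B\ne B_0}q^{\,g(B)-g(B_0)}\operatorname{sgn}(W*B)\,S_{W*B},\tag{4}$$
*where $B$ runs over the sets of $|B_0|$ addable $j$-cells of $W$ disjoint from $A$. Every $W*B$ has an empty $0$-th diagram. The operator $G$ given by*
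$$GZ=-\sum_{B\neq B_0}q^{\,g(B)-g(B_0)}\,W*B$$
*for such $Z$, and by $GZ=0$ for standard $Z$, is nilpotent.*

Consequently the coordinates of $\operatorname{sgn}(Z)S_Z$ in the base $\{\operatorname{sgn}(Z')S_{Z'}\}$ are the coefficients of the standard $Z'$ in the finite sum $(1+G+G^2+\cdots)Z$. By Theorem 2, every linear relation among the $S_Y$ follows from Theorem 4 and (4).

At $q=1$, Ariki's theorem [1] identifies $S_Y$ with the class of a Specht module of a cyclotomic Hecke algebra over $\mathbb C$ at a primitive $r$-th root of unity. Theorem 2 therefore gives a basic set for these algebras, and Theorem 3 is an identity among the rows of their decomposition matrices.

## §3 VERTICAL STRIP OPERATORS

The *type* of a finite set of sites is the vector $d\in\mathbb N^{\mathbb Z/\ell}$ which counts its elements by height modulo $\ell$. For a parameter $z$ put
$$E_d(z)\,Y=\sum_Bz^{\{B,\,Y-B\}}\ Y*B,$$
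summed over the vertical strips on $Y$ of type $d$. We abbreviate $E_d=E_d(q^{-1})$ and put $J=\sum_{d\ne0}E_d\mathcal F$.

We use two operations on words in $+$ and $-$. A *cup* inserts $(+-)+z(-+)$ at a given place. A *cap* deletes two adjacent letters at a given place, with factor $z^{-1}$ for $(+-)$, $1$ for $(-+)$, and $0$ for equal letters.

**Lemma 6.** *Fix $i$. Let $\Phi$ be an operator which changes only the marks of the dominoes on the runners $i-1,i$, by a rule depending only on the word. If this rule commutes with all cups and caps, then $\Phi$ commutes with $E_d(z)$.*

*Proof.* Fix the beads outside the two runners, and which of them move. Fix also the number $n_k$ of beads in the domino of height $k$, and the number $b_k$ of those which move. The operator $E_d(z)$ is the sum of the pieces specified by such data, and $\Phi$ preserves the outside beads and the $n_k$. So it suffices to treat one piece.

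A domino is an interval of its row. Hence the pairs counted by the spin, other than those lying within one domino, contribute a number depending only on the data.

Let $V_m$ be the space of states of a domino with $m$ beads. Up to a scalar, the piece first splits each domino into its stationary and moving parts. It then merges each stationary part with the part arriving from below:
$$V_{n_k}\to V_{n_k-b_k}\otimes V_{b_k},\qquad V_{b_{k-1}}\otimes V_{n_k-b_k}\to V_{b_{k-1}+n_k-b_k}.$$
The splitting $V_2\to V_1\otimes V_1$ has a factor $z$ when the stationary bead is on the right, so it is a cup. The merging $V_1\otimes V_1\to V_2$ has a factor $z^{-1}$ in that case, so it is a cap. Every other splitting or merging is zero or leaves the word unchanged. ∎

Define a linear map by $\sigma(Y)=\operatorname{sgn}(Y)S_Y$ on the span of all configurations with runner charges $c$ and size $n$.

**Lemma 7.** *The map $\sigma$ vanishes on the elements of $J$ in its domain.*

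*Proof.* We have
$$e_i\bigl((+-)+z(-+)\bigr)=(q^{-1}+z)(++),\qquad e_i(--)=(+-)+q(-+).$$
For $z=-q^{-1}$ the first vector vanishes, and the second is killed by the cap. Cups and caps also preserve the sum of the signs. So $e_i$ commutes with them, and hence with $E_d(-q^{-1})$ by Lemma 6.

By (1), the rows of $O_s$ satisfy $X_{k+1}\subset X_k$ for all $k$, so $|O_s|=0$. For $d\neq0$ the image of $E_d(-q^{-1})$ involves only configurations of positive size. Therefore (2) gives $\pi E_d(-q^{-1})=0$.

It remains to compare signs. Let $B$ be a vertical strip on $Y$ of type $d$, with $|Y*B|=n$, and put $C=Y-B$. Raising $B$ preserves the first of the two orders defining $\operatorname{sgn}$. In the second order the beads are listed row by row, from left to right. Let $B_j$ and $C_j$ be the listed beads of $B$ and $C$ in row $j$.

Rearranging every row as $C_jB_j$ has sign $(-1)^{N(B,C)}$. Bringing $B_{\ell-1}$ to the front has a sign depending only on cardinalities. After raising, the list reads
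$$B_{\ell-1}^\uparrow C_0\ B_0^\uparrow C_1\ \cdots\ B_{\ell-2}^\uparrow C_{\ell-1},$$
and it has $\sum_j|B_{j-1}||C_j|-N(B^\uparrow,C)$ inversions. Thus
$$\operatorname{sgn}(Y*B)=\pm(-1)^{\{B,C\}},$$
where $\pm$ depends only on $Y$ and $d$. It follows that $\sigma(E_dY)=\pm\pi(E_d(-q^{-1})Y)=0$. ∎

Let $\check R_1$ be $R_1$ followed by the interchange of the runners $0$ and $1$. Let $\check R_i$ be the same operation on the runners $i-1$ and $i$.

**Lemma 8.** *The operators $\check R_i$ commute with $E_d$.*

*Proof.* On the space with base $|0\rangle,|1\rangle,\dots$ put
$$a|h\rangle=(1-q^{2h})|h-1\rangle,\qquad a^*|h\rangle=|h+1\rangle,\qquad b|h\rangle=(-q)^h|h\rangle ,$$
and $P_{++}=a$, $P_{--}=a^*$, $P_{-+}=b$, $P_{+-}=qb$. By definition, the entry of $\check R_i$ from the word $\epsilon_1\cdots\epsilon_m$ to the word $\epsilon'_1\cdots\epsilon'_m$ is $\langle0|P_{\epsilon'_m\epsilon_m}\cdots P_{\epsilon'_1\epsilon_1}|0\rangle$.

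For $z=q^{-1}$ the cup has coefficients $u_{+-}=1$, $u_{-+}=q^{-1}$, $u_{++}=u_{--}=0$, and the cap has coefficients $qu$. By Lemma 6 it suffices to check that
$$\sum_{\epsilon,\eta}u_{\epsilon\eta}P_{\eta'\eta}P_{\epsilon'\epsilon}=u_{\epsilon'\eta'},\qquad\sum_{\epsilon',\eta'}u_{\epsilon'\eta'}P_{\eta'\eta}P_{\epsilon'\epsilon}=u_{\epsilon\eta}.$$
Each of these systems amounts to the four identities
$$ab=-q\,ba,\qquad ba^*=-q\,a^*b,\qquad a^*a+b^2=1,\qquad aa^*+q^2b^2=1,$$
which hold on every $|h\rangle$. ∎

## §4 PROOF OF THE MAIN FORMULA

We first separate runner $0$ from the others, and then empty it. Write a configuration as $M\otimes y$, with $M=M_0$ and $y=(M_1,\dots,M_{r-1})$. For sets on runner $0$ we have
$$\{A,C\}=\sum_{k\in A}\sum_{a\ge1}\bigl(C(k+a\ell)-C(k+1+a\ell)\bigr).$$
Let $\langle A,C\rangle$ be the same sum taken over all $a\in\mathbb Z$. It depends on a finite argument only through its type, so we also allow types as arguments. For finite $A$ and $B$, a shift of the summation index gives
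$$\langle B,A^\uparrow\rangle=-\langle A,B\rangle,\tag{5}$$
$$\{B,A^\uparrow\}+\langle A,B\rangle=\{A,B\}+|A\cap B|-|A^\uparrow\cap B|.\tag{6}$$
Indeed, $-\{B,A^\uparrow\}$ is the part $a\le-1$ of $\langle A,B\rangle$, and the last two terms of (6) are the part $a=0$.

For a type $d$, let $E'_d$ be the part of $E'_{|d|}$ coming from strips of type $d$. Define
$$\widetilde E_d(M\otimes y)=\sum_{B,d'}q^{-\{B,\,M-B\}-\langle d',\,M-B\rangle}\,(M*B)\otimes E'_{d'}y,$$
where $B$ is a vertical strip on $M$ and $\operatorname{type}(B)+d'=d$. Put $\widetilde J=\sum_{d\neq0}\widetilde E_d\mathcal F$.

**Lemma 9.** *The operator $\Xi$ is invertible and $\Xi J=\widetilde J$. If $Z^{(0)}=\emptyset$, then $\Xi Z=q^{\iota(Z)}Z$.*

*Proof.* The diagonal entry of $R_p$ is $q^{|M_p\setminus M_0|}$, and every other term decreases $|Y^{(0)}|$ by $\sum_kh_k>0$. This proves the invertibility and the last assertion.

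Let $\rho(M\otimes y)=M[\ell]\otimes y$. The product $\check R_{r-1}\cdots\check R_1$ is $R_{r-1}\cdots R_1$ followed by the rearrangement which puts runner $0$ in the last place. Composing it with the translation $(i,k)\mapsto(i+1,k)$ gives
$$T=\rho R_{r-1}\cdots R_1.$$
The translation commutes with $E_d$, so $T$ does too, by Lemma 8. Since $\rho^{-a}R_i\rho^a=R_{i+ar}$, we have $T^m=\rho^m\Xi_m$, where $\Xi_m$ is the product of the factors of $\Xi$ with $p<mr$. Hence
$$\Xi_mE_d=(\rho^{-m}E_d\rho^m)\,\Xi_m .$$

Fix $M\otimes y$ and $d$, and apply $E_d$ to $M[m\ell]\otimes y$ with $m$ large. The moving beads $B[m\ell]$ of runner $0$ lie above all beads of the other runners, so they contribute $\{B,M-B\}$ to the spin. The pairs within the runners $1,\dots,r-1$ contribute the spin used in $E'_{d'}$. A moving bead $(i,k)$ with $0<i<r$ contributes in addition
$$\sum_{a\ge1-m}\bigl((M-B)(k+a\ell)-(M-B)(k+1+a\ell)\bigr).$$
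For large $m$ these additional terms sum to $\langle d',M-B\rangle$. So $\rho^{-m}E_d\rho^m$ agrees with $\widetilde E_d$ on any given vector when $m$ is large. Therefore $\Xi E_d=\widetilde E_d\,\Xi$, which gives $\Xi J=\widetilde J$. ∎

Define $H_mM=\sum_Aq^{\kappa(M,A)}\,M*A$, where $A$ runs over the sets of positions of the horizontal strips of $m$ cells that can be added to $M$.

**Lemma 10.** *We have $(-q)^m\,H_mM\otimes y\equiv M\otimes E'_my\pmod{\widetilde J}$.*

*Proof.* For a horizontal strip $A$ put $\tau(A)=\langle A,M\rangle-|A|-\kappa(M,A)$. The set $U=M+A^\uparrow$ contains both $A$ and $A^\uparrow$, so $\kappa(M,A)=\langle A,U\rangle-\{A,U\}$. Using (5) and (6) with $B=A$, we get
$$\tau(A)=\{A,M+A\}-|A^\uparrow\cap A|.\tag{7}$$

Fix a type $\gamma$ with $|\gamma|=m$, and consider
$$\Sigma=\sum_{A,d}(-1)^{|A|}q^{-\tau(A)-\langle A,d\rangle}\ \widetilde E_d\bigl((M*A)\otimes y\bigr),\qquad\operatorname{type}(A)+d=\gamma .$$
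Expand $\widetilde E_d$. The terms are indexed by a horizontal strip $A$ on $M$, a vertical strip $B$ on $M*A$, and the remaining type $d'$. Since $B\subset M*A=U-A$, the sets $A$ and $B$ are disjoint. Put $D=A+B$. The term is $(-1)^{|A|}q^{-\omega}(M*D)\otimes E'_{d'}y$, where by (5), (6) and (7)
$$\begin{aligned}\omega&=\tau(A)+\langle A,B\rangle+\langle A,d'\rangle+\{B,\,M-D+A^\uparrow\}+\langle d',\,M-D+A^\uparrow\rangle\\&=\langle d',M-D\rangle+\{D,M-D\}+2\{A,D\}-|A^\uparrow\cap D|.\end{aligned}$$

Suppose $D\ne\emptyset$ and let $k=\max D$. The cell of position $k$ is the top right cell of the added skew diagram. A cell of this skew diagram immediately to its left must belong to the horizontal strip, and one immediately below it must belong to the vertical strip. The cell itself may therefore be assigned to either strip.

Transferring $k$ between $A$ and $B$ is thus a sign-reversing involution. It preserves $\omega$, because $\{\{k\},D\}=0$ and $k+1\notin D$. Only $D=\emptyset$ survives, and
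$$\Sigma=q^{-\langle\gamma,M\rangle}M\otimes E'_\gamma y .$$

On the other hand, modulo $\widetilde J$ only the terms with $d=0$ remain in the definition of $\Sigma$. Hence
$$\Sigma\equiv q^{-\langle\gamma,M\rangle}(-q)^m\sum_{\operatorname{type}(A)=\gamma}q^{\kappa(M,A)}(M*A)\otimes y .$$
Cancel the common power of $q$ and sum over $\gamma$. ∎

*Proof of Theorem 4.* By definition $H_{\beta_m}\cdots H_{\beta_1}\emptyset=\sum_\alpha K_{\alpha\beta}(q)\,\alpha$. Repeated use of Lemma 10 gives
$$(-q)^{|\beta|}\sum_\alpha K_{\alpha\beta}(q)\,\alpha\otimes y\equiv\emptyset\otimes E'_{\beta_1}\cdots E'_{\beta_m}y\pmod{\widetilde J}.$$
Comparing with (3) and inverting $K$, we obtain
$$\alpha\otimes y\equiv(-q)^{-|\alpha|}\,\emptyset\otimes C_\alpha y\pmod{\widetilde J}.$$
Apply this to every term of $\Xi Y$, and then apply $\Xi^{-1}$. By Lemma 9,
$$Y\equiv\sum_{W,Z}\Xi_Y^W(-q)^{-|W^{(0)}|}LR_W^Z(q)\,q^{-\iota(Z)}Z\pmod J .$$
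Here $Z$ runs over all configurations with runner charges $c$, size $n$ and $Z^{(0)}=\emptyset$. Now apply $\sigma$ and use Lemma 7. The $Z$ whose row charges differ from $s$ have $S_Z=0$, and the theorem follows. ∎

*Proof of Theorem 3.* Put $q=1$. Every off-diagonal entry of $R_p$ contains a factor $1-q^{2h}$, so $\Xi$ becomes the identity. The $K_{\alpha\beta}$ become the Kostka numbers.

Identify $(Y^{(1)},\dots,Y^{(r-1)})$ with $\prod_is_{Y^{(i)}}(x^{(i)})$, in separate sets of variables. By the Pieri rule, $E'_m$ is multiplication by the $m$-th elementary symmetric function of the union of these sets. So (3) shows that $C_\alpha$ is multiplication by
$$s_{\alpha'}(x^{(1)},\dots,x^{(r-1)})=\sum_{\nu_1,\dots,\nu_{r-1}}LR^{\alpha'}_{\nu_1\cdots\nu_{r-1}}\prod_is_{\nu_i}(x^{(i)}).$$
Theorem 4 now reduces to the stated formula. ∎

## §5 GARNIR RELATIONS AND THE BASE

*Proof of Proposition 5.* Read the addable and removable $j$-cells of a configuration from left to right along row $j$, as letters $+$ and $-$. Let $F=E_d$, where $d$ is the unit vector at $j$. Since $\ell\ge2$, the operator $F$ acts on these words. It changes one $+$ to $-$ with coefficient $q^{-a}$, where $a$ is the sum of the later signs. By induction on $m$, for any word $w$,
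$$F^mw=[m]!\sum_Bq^{-a(B)}w_B .\tag{8}$$
Here $[m]!$ is the symmetric $q$-factorial, and $w_B$ arises by changing a set $B$ of $m$ letters $+$. The exponent $a(B)$ is the sum, over $x\in B$, of the signs later than $x$ and outside $B$.

Let $I$ insert a letter $+$ at a given place and multiply by $q^{b}$, where $b$ is the number of letters $-$ before that place. We claim that
$$I(\operatorname{Im}F^m)\subset\operatorname{Im}F^{m-1}.\tag{9}$$
For insertion at the beginning this follows from
$$F^m\bigl((+)\otimes w\bigr)=(+)\otimes F^mw+\lambda\,F^{m-1}\bigl((-)\otimes w\bigr),$$
where $\lambda$ is a scalar. For the other places, consider the operator on two adjacent letters which fixes $(++)$ and $(--)$ and sends
$$(+-)\mapsto q(-+),\qquad(-+)\mapsto q(+-)+(1-q^2)(-+).$$
It preserves the sum of the signs, and a check on the four words of length two shows that it commutes with $F$. It carries insertion at one place to insertion at the next. This proves (9).

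Now let $w$ be the word of $W$ with the letters of $A$ deleted, and let $m=|B_0|>|A|$. Reinsert the letters of $A$ into (8) one at a time. We have $a(B)=\{B,W-B\}-N(B,A)$, and the insertions contribute $q^{N(B,A)}$ times a constant. So (9) gives
$$\sum_Bq^{g(B)}\,W*B\in\operatorname{Im}F^{m-|A|}\subset J .$$
Lemma 7 yields (4).

If $Z^{(0)}=\emptyset$ has an addable $j$-cell, that cell comes first in the list and belongs to $A$. Hence every $W*B$ has an empty $0$-th diagram.

Finally, each $B\ne B_0$ replaces some cells of $B_0$ by cells occurring after the chosen segment in the list. This strictly increases, in the lexicographic order, the sum of the vectors $(i,-k)$ over all cells, where $i\in\{0,\dots,r-1\}$ is the runner and $k$ the position. Since $\mathcal Y(c,n)$ is finite, $G$ is nilpotent. ∎

*Proof of Proposition 1.* For $\ell=1$, the weight multiplicity is the number of $(r-1)$-tuples of partitions of total size $n$ [8, §12.13], as required.

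Let $\ell\ge2$, and let $p(m)$ be the number of partitions of $m$. By the duality recalled in §1, the space of highest weight vectors of $F_{c_0}\otimes\dots\otimes F_{c_{r-1}}$ with row charges $s$ and size $n$ has dimension
$$\sum_{m\ge0}p(m)\dim L(c,n-m\ell).$$
The module $F_{c_0}$ is a direct sum of copies of the irreducible module $F^\circ$ generated by $\emptyset$, with $p(m)$ copies starting in size $m\ell$. Dividing the generating functions by that of $p(m)$, we see that $\dim L(c,n)$ is the corresponding dimension for
$$F^\circ\otimes F_{c_1}\otimes\dots\otimes F_{c_{r-1}} .$$

This dimension is the number of highest weight elements of that weight in the crystal. The crystal of a level one Fock space consists of all Young diagrams, with the signature rule [14]. By the tensor product rule [9], a tuple is of highest weight exactly when its lists satisfy the initial segment condition of §2. In that case $Y^{(0)}$ is itself of highest weight, so it lies in the crystal of $F^\circ$ exactly when it is empty. The elements counted are therefore the standard configurations. ∎

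*Proof of Theorem 2.* The vectors $S_Y$ with $Y\in\mathcal Y(c,n)$ span $L(c,n)$. By Theorem 4 and Proposition 5, each is a combination of the standard ones over $\mathbb Z[q,q^{-1}]$. By (2), these expansions remain valid at $q=1$. In both cases the number of standard vectors equals $\dim L(c,n)$ by Proposition 1, so they form a base. ∎
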